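\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathcal D}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{The optimal order of logistic damping in a singular chemotaxis urban crime model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small\textbf{Abstract:}
Li and Xiang, and also Le, recently proved that sufficiently strong quadratic damping rules out blow-up in the urban crime model
\[
u_t=\Delta u-\chi\nabla\cdot(u\nabla\ln v)-uv+ru-\mu u^2+h_1,\qquad v_t=\Delta v-v+uv+h_2,
\]
posed on a bounded smooth domain of $\R^n$ with no-flux boundary conditions. We determine the order of the optimal threshold $\mu_*(\chi,n)$ in both parameters. There is an absolute constant $c_0>0$ such that
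\[
(c_0\sqrt n\,\chi-1)_+\le\mu_*(\chi,n)\le(2\sqrt n\,\chi-1)_+\qquad\text{for all }n\ge3,\ \chi>0.
\]
The upper bound comes from explicit criteria which need no convexity of the domain. For the modelling value $\chi=2$ and $n=3$, they require only $\mu>\frac34$. The lower bound comes from solutions which blow up in finite time in spite of the quadratic damping.}

\section{Introduction and main results}

We study the Neumann initial-boundary value problem (IBVP)
\begin{equation}\label{P}
\left\{
\begin{aligned}
&u_t=\Delta u-\chi\nabla\cdot(u\nabla\ln v)-uv+ru-\mu u^2+h_1,&&x\in\Omega,\ t>0,\\
&v_t=\Delta v-v+uv+h_2,&&x\in\Omega,\ t>0,\\
&\partial_\nu u=\partial_\nu v=0,&&x\in\partial\Omega,\ t>0,\\
&u(\cdot,0)=u_0,\quad v(\cdot,0)=v_0,&&x\in\Omega,
\end{aligned}\right.
\end{equation}
where $\Omega\subset\R^n$ is a bounded smooth domain, $\chi,\mu>0$ and $r\in\R$. Here $u$ is the density of criminals and $v$ is the attractiveness of a site. The case $\chi=2$, $r=\mu=0$ is the burglary model of Short \textit{et al.} \cite{Short}, and the logistic term is due to Heihoff \cite{Hei}. We always assume that
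\begin{equation}\label{data}
\begin{gathered}
u_0\in C^0(\overline\Omega),\quad v_0\in W^{1,\infty}(\Omega),\quad u_0,v_0>0\ \text{ on }\overline\Omega,\\
0\le h_1,h_2\in C^1(\overline\Omega\times[0,\infty))\cap L^\infty(\Omega\times(0,\infty)).
\end{gathered}
\end{equation}

Without damping, classical solutions are global for $n=1$ \cite{RW}, for $\chi<\frac2n$ \cite{Fre}, and for suitably small data \cite{AKL}. An unboundedness phenomenon was found in \cite{FH}. With damping, Li and Xiang \cite[Theorem 1.1]{LX} found for $n\ge2$ an explicit $\mu_0(\chi,n)>0$ such that every $\mu>\mu_0$ has the following property.
\begin{itemize}
\item[(G)] For all $\Omega$, $r$ and data as in \eqref{data}, the IBVP \eqref{P} has a unique global positive classical solution. If moreover
\begin{equation}\label{h2}
\inf_{t>0}\int_\Omega h_2(\cdot,t)>0,
\end{equation}
then $\sup_{t>0}\big(\|u(\cdot,t)\|_{L^\infty}+\|v^{-1}(\cdot,t)\|_{L^\infty}+\|v(\cdot,t)\|_{W^{1,\infty}}\big)<\infty$.
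\end{itemize}
The value which they compute for $n=3$ exceeds $26000$ and grows like $\chi^3$. They ask whether the threshold can be made to vanish with $\chi$, and whether singularities can be excluded for small $\mu$ when $n\in\{2,3\}$ \cite[(R2), (R8)]{LX}. Le \cite{Le} proved a similar theorem with a threshold larger than $n^{12n+3}$, and asked for the optimal one.

For comparison, consider the fully parabolic Keller--Segel system with flux $\chi u\nabla v$, production $+u$ and logistic source. On convex domains, $\mu>\frac{n\chi}4$ implies boundedness \cite{W10,Jia}. For $n=3$ and equal diffusivities, Fuest \cite{Fue} lowered this to $\mu\ge0.2205\chi$ on general domains. Blow-up was obtained for certain subquadratic damping terms in \cite{sub}, and for quadratic damping in the parabolic-elliptic system in \cite{LWZ}.

These results lead us to the optimal threshold
\[
\mu_*(\chi,n):=\inf\{\mu_0\ge0:\ \text{(G) holds for every }\mu>\mu_0\}.
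\]
Our main result says that its size is governed by the single quantity $\sqrt n\,\chi$.

\begin{theorem}\label{T1}
There is an absolute constant $c_0>0$ such that for all $n\ge3$ and $\chi>0$,
\[
(c_0\sqrt n\,\chi-1)_+\le\mu_*(\chi,n)\le(2\sqrt n\,\chi-1)_+.
\]
\end{theorem}

The upper bound follows from more precise criteria.

\begin{theorem}\label{T2}
Let $n\ge2$ and $\chi,\mu>0$. Then \textup{(G)} holds under each of the conditions
\[
\textup{(i)}\ \ \chi^2<\frac{32}{27n-18},\qquad
\textup{(ii)}\ \ \mu>\frac{n\chi^2}{4(\chi+2)},\qquad
\textup{(iii)}\ \ \mu>(\sqrt n+1)\chi+\frac{13}4.
\]
\end{theorem}

\begin{remark}[Notes on the boundedness criteria]\leavevmode
\begin{itemize}
\item[(R1)] Condition (ii) answers the question in \cite[(R2)]{LX} affirmatively. For $\chi=2$ it reads $\mu>\frac n4$.
\item[(R2)] For (i) we use Winkler's functional $\int u^pv^{-q}$ \cite{W11}, with $u+v$ in place of $u$. For (ii) we use a logarithmic version of the combination $u+\frac\chi2|\nabla v|^2$ from \cite{W10}. The order $\sqrt n$ in (iii) comes from a Gaussian-weighted monotonicity formula, which gives a Morrey bound instead of an $L^p$-bound with $p>\frac n2$. Such weights are familiar from \cite{Str,Poon}, and we reflect them at the boundary as in \cite{MT}.
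\end{itemize}
\end{remark}

The lower bound follows from finite-time blow-up.

\begin{theorem}\label{T3}
There is an absolute constant $c_1\in(0,1)$ with the following property. Let $n\ge3$, $r\in\R$, let $h_1,h_2$ be as in \eqref{data}, and assume one of the following:
\begin{itemize}
\item[(a)] $c_1\sqrt n\,\chi\ge1$ and $11\chi\le\mu\le c_1\sqrt n\,\chi$;
\item[(b)] $c_1\chi\ge1$ and $0<\mu\le c_1\chi$; if $n\ge4$, then in addition $\Omega$ is a ball centred at $0$ and $h_1,h_2$ are radial.
\end{itemize}
Then for every sufficiently small $T>0$ there are smooth positive initial data for which the solution of \eqref{P} exists on $[0,T)$ and satisfies
\[
\lim_{t\nearrow T}(T-t)\|u(\cdot,t)\|_{L^\infty}\in(0,\infty).
\]
\end{theorem}

\begin{remark}[Notes on blow-up and on what remains open]\leavevmode
\begin{itemize}
\item[(R3)] Thus the singularities discussed in \cite[(R8)]{LX} do occur, in every three-dimensional domain. Remark \ref{explicit} gives an explicit pair $(\chi,\mu)$.
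\item[(R4)] We construct self-similar profiles along which the term $-uv$ is of lower order. In high dimensions we use the fixed point index. In three dimensions we use the oscillation around a singular steady state, as was done for parabolic-elliptic systems in \cite{HMV,NWZ}. The profiles are placed in $\Omega$ by a finite-dimensional topological argument in the tradition of \cite{MZ,CRS,CZ}. For $n\ge4$ in (b) the solution blows up on a sphere, an idea used for Schr\"odinger equations in \cite{Rap}.
\item[(R5)] We do not find the exact value of $\mu_*$, and we do not claim blow-up for every $\mu<\mu_*$. In particular, the case $n=3$, $\chi=2$, $\mu\le\frac34$ is not decided here. No optimality is claimed for $n=2$.
\end{itemize}
\end{remark}

Section \ref{S2} proves Theorem \ref{T2}. The profiles are constructed in Section \ref{S3}, and Theorems \ref{T3} and \ref{T1} are proved in Section \ref{S4}. The letters $c,C$ denote positive constants which may change from line to line. Auxiliary notation is local to the section or proof in which it is introduced.

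\section{Global existence and boundedness of classical solutions}\label{S2}

We start from the local theory in \cite[Lemmas 2.1--2.3]{LX}.

\begin{lemma}\label{local}
The IBVP \eqref{P} has a unique positive classical solution on a maximal interval $[0,T_{\max})$. If $T_{\max}<\infty$, then $\|u\|_{L^\infty}+\|v\|_{W^{1,\infty}}$ is unbounded on this interval. Moreover, $\|u+v\|_{L^1}$ is bounded and $v\ge e^{-t}\min v_0$. Under \eqref{h2}, $v$ has a positive lower bound independent of $t$.
\end{lemma}

In this section we assume that $T_{\max}<\infty$ or that \eqref{h2} holds. In both cases $v\ge\eta>0$ on $[0,T_{\max})$, and it suffices to bound $\|u\|_{L^\infty}+\|v\|_{W^{1,\infty}}$. Constants may depend on $\eta$, but not on $t$. After a shift of time, $(u,v)$ is $C^{2,1}$ up to $t=0$. Since $uv+h_2$ is $C^1$, parabolic regularity gives $\nabla v\in W^{2,1}_q$ locally in time for all $q<\infty$, which justifies the computations below.

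We use three standard facts. First, tangential differentiation of $\partial_\nu v=0$ and the trace theorem give
\begin{equation}\label{bdry}
\big|\partial_\nu|\nabla v|^2\big|\le C|\nabla v|^2\ \text{ on }\partial\Omega,\qquad \|\varphi\|_{L^1(\partial\Omega)}\le C\|\varphi\|_{W^{1,1}(\Omega)}.
\end{equation}
Second, for $\eps>0$ and $a\in(0,2)$,
\begin{equation}\label{ehr}
\int_\Omega\varphi^2\le\eps\int_\Omega|\nabla\varphi|^2+C_{\eps,a}\Big(\int_\Omega|\varphi|^a\Big)^{2/a}.
\end{equation}
Third, the Neumann heat kernel satisfies (see e.g.\ \cite{Mora})
\begin{equation}\label{ker}
K_s(x,y)+\sqrt s\,|\nabla_{x,y}K_s(x,y)|\le C\Gamma_s(x-y),\qquad\Gamma_s(x):=s^{-\frac n2}e^{-c|x|^2/s},\quad0<s\le1.
\end{equation}

\begin{lemma}\label{crit}
Suppose that for some $\delta\in(0,\frac12)$,
\begin{equation}\label{mor}
\int_{\Omega\cap B_\rho(x)}u(\cdot,t)\le C\rho^{n-2+2\delta}\qquad\text{for all }x\in\overline\Omega,\ \rho\le1,\ t<T_{\max}.
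\end{equation}
Then $\|u\|_{L^\infty}+\|v\|_{W^{1,\infty}}$ is bounded. This applies in particular if $\|u\|_{L^p}$ is bounded for some $p>\frac n2$.
\end{lemma}

\begin{proof}
Extend all functions by zero outside $\Omega$. Summing \eqref{mor} over cubes of side $\sqrt s$ gives $\Gamma_s*u\le Cs^{\delta-1}$ for $s\le2$. Let $M_u,M_v$ be the suprema of $u,v$ up to some time $T<T_{\max}$. For $\sigma\in(0,1]$, Duhamel's formula on $((t-\sigma)_+,t)$ and the $L^1$-bound give $M_v\le C_\sigma+C\sigma^\delta M_v$. Taking $\sigma$ small, we obtain $M_v\le C$.

Since $\Gamma_s*\Gamma_\sigma=C\Gamma_{s+\sigma}$, the differentiated formula now gives
\[
\Gamma_s*|\nabla v(\cdot,t)|\le C+C\int_0^1\sigma^{-\frac12}(s+\sigma)^{\delta-1}d\sigma\le Cs^{\delta-\frac12},\qquad s\le1.
\]
Using $v\ge\eta$ in Duhamel's formula for $u$, we find
\[
M_u\le C_\sigma+CM_u\int_0^\sigma(s^{\delta-1}+1)\,ds.
\]
Hence $M_u\le C$, and then \eqref{ker} bounds $\nabla v$. The last assertion follows from H\"older's inequality.
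\end{proof}

\subsection{\textit{A-priori} estimates in Lebesgue spaces}

Write $w=\ln v$ and $b=\nabla w$.

\begin{lemma}\label{Li}
Under condition \textup{(i)}, $u$ is bounded in $L^{p'}(\Omega)$ for some $p'>\frac n2$.
\end{lemma}

\begin{proof}
Choose $p>\frac{3n-2}4$ with $p\chi^2<\frac89$, and put $q=\frac{p-1}3$. Then $p':=p-q>\frac n2$. Let $z=u+v$, $\theta=u/z$, $a=\nabla\ln z$ and $\Phi=z^pv^{-q}$. The terms $\pm uv$ cancel in the equation for $z$. As $z\ge\eta$, integration by parts gives
\[
\frac d{dt}\int_\Omega\Phi\le\int_\Omega\Phi\Big\{-p(p-1)|a|^2+p\big[(p-1)\chi\theta+2q\big]a\cdot b-q(p\chi\theta+q+1)|b|^2\Big\}+C\int_\Omega\Phi.
\]
The maximum over $a$ of the expression in braces is
\[
\Big(\frac{p(p-1)\chi^2\theta^2}4+\frac{q^2}{p-1}-q\Big)|b|^2=\frac{p-1}4\Big(p\chi^2\theta^2-\frac89\Big)|b|^2.
\]
So this form is negative definite, uniformly for $\theta\in[0,1]$, and
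\[
\frac d{dt}\int_\Omega\Phi+c\int_\Omega|\nabla\Phi^{1/2}|^2\le C\int_\Omega\Phi.
\]
Since $\int_\Omega\Phi^{1/p}\le C\int_\Omega z\le C$, \eqref{ehr} bounds $\int_\Omega\Phi$. Finally, $u^{p'}\le\Phi$.
\end{proof}

\begin{lemma}\label{Lii}
Under condition \textup{(ii)}, $u$ is bounded in $L^p(\Omega)$ for some $p>n$.
\end{lemma}

\begin{proof}
The function $\theta=h_2/v$ is bounded, and $w_t=\Delta w+|b|^2+u-1+\theta$. Put $k=1+\frac\chi2$ and $z=u+k|b|^2$. Since $2k-\chi=2$,
\[
z_t-\Delta z-2b\cdot\nabla z=-2k|D^2w|^2-\chi u\Delta w-\mu u^2+2kb\cdot\nabla\theta-uv+ru+h_1.
\]
By (ii) and $|\Delta w|\le\sqrt n|D^2w|$, the first three terms on the right sum to at most $-\delta(|D^2w|^2+u^2)$ for some $\delta>0$. Fix $\eps\in(0,1)$ so small that $\eps k<4(\delta-\eps)(1-\eps)$. Then, for some $c_*>0$,
\[
-\delta u^2+\eps zu-\eps(1-\eps)z|b|^2\le-(\delta-\eps)u^2+\eps ku|b|^2-\eps(1-\eps)k|b|^4\le-c_*z^2.
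\]
Consequently $Z=zv^\eps$ satisfies
\[
Z_t\le\Delta Z+2(1-\eps)b\cdot\nabla Z-c_*zZ-\delta v^\eps|D^2w|^2+2kv^\eps b\cdot\nabla\theta+C(Z+v^\eps).
\]
We test this by $Z^{p-1}$, where $p>\max\{n,1+8/c_*,1/\eps\}$. For the drift term,
\[
2|b||\nabla Z|Z^{p-1}\le\frac{p-1}2Z^{p-2}|\nabla Z|^2+\frac{c_*}4zZ^p.
\]
After integration by parts, the term with $\nabla\theta$ is at most
\[
C\int_\Omega\big(v^\eps Z^{p-1}|D^2w|+Z^p+v^{\eps/2}Z^{p-\frac32}|\nabla Z|\big).
\]
By \eqref{bdry}, the boundary term is at most $C\int_\Omega(Z^p+Z^{p-1}|\nabla Z|)$. With $a=\eps p>1$, Young's inequality therefore yields
\[
\frac d{dt}\int_\Omega Z^p+c\int_\Omega zZ^p\le C\int_\Omega(Z^p+v^a).
\]
Moreover, since $uv^a\le Z^p+v^a$,
\[
\frac d{dt}\int_\Omega v^a+c\int_\Omega|\nabla v^{a/2}|^2\le C\int_\Omega(Z^p+v^a).
\]
For any $\eps'>0$ we have $Z^p=z^pv^a\le\eps'zZ^p+C_{\eps'}v^a$. Adding the two inequalities and applying \eqref{ehr} to $v^{a/2}$, we see that $y=\int_\Omega(Z^p+v^a)$ satisfies $y'+y\le C$. The claim follows from $u\le\eta^{-\eps}Z$.
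\end{proof}

\subsection{A weighted monotonicity formula}

In this subsection we assume (iii) and put
\[
\Lambda=(\sqrt n+1)\chi,\qquad 2k=\Lambda+5,\qquad F=uv^2+k|\nabla v|^2+v^2.
\]

\begin{lemma}\label{mono}
There are $\delta\in(0,\frac12)$ and $C>0$ with the following property. Let $G(x,t)>0$ be smooth with $\partial_\nu G=0$. Suppose that, for some functions $\gamma(t)\ge0$ and $\omega(x,t)$,
\begin{equation}\label{wt}
G+|\nabla G|+|G_t+\Delta G|\le\omega,\qquad G\,D^2\ln G\ge-(\gamma G+\omega)I.
\end{equation}
Then
\[
\frac d{dt}\int_\Omega FG+\delta\int_\Omega(|D^2v|^2+u^2v^2)G\le2(1-\delta)\gamma\int_\Omega FG+C\int_\Omega F\omega.
\]
\end{lemma}

\begin{proof}
Norms and scalar products are those of $L^2(\Omega,G\,dx)$. Let $\mathbf e$ be a unit vector field with $\nabla v=|\nabla v|\mathbf e$, and set
\[
\begin{gathered}
f=uv,\qquad A=G^{-1}\nabla\cdot(G\nabla v),\qquad B=|\nabla v|^2/v,\qquad H=D^2v(\mathbf e,\mathbf e),\\
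Q^2=\|D^2v\|^2+\gamma\|\nabla v\|^2,\qquad\mathcal R=\int_\Omega F\omega,\qquad\mathcal B=\int_{\partial\Omega}G\,\partial_\nu|\nabla v|^2.
\end{gathered}
\]
By \eqref{bdry}, $|\mathcal B|\le\eps Q^2+C_\eps\mathcal R$ for every $\eps>0$. Bochner's identity
\[
\|A\|^2=\|D^2v\|^2-\int_\Omega G\,D^2\ln G(\nabla v,\nabla v)-\tfrac12\mathcal B
\]
and \eqref{wt} show that $\|A\|$ and $\|D^2v\|$ are at most $\overline Q:=(1+\eps)Q+C_\eps\mathcal R^{1/2}$. Next,
\[
\|B\|^2=-\int_\Omega|\nabla v|^2\,\nabla v\cdot\nabla(v^{-1})\,G=\langle B,A+2H\rangle.
\]
Hence $\Theta:=2B-A-2H$ satisfies $\|\Theta\|=\|A+2H\|\le3\overline Q$.

Integrating by parts in \eqref{P} and using $v\ge\eta$, we obtain
\begin{align*}
\frac d{dt}\int_\Omega uv^2G&\le\langle f,(4+\chi)A+2(1+\chi)B-\chi\Delta v\rangle-(\mu-2)\|f\|^2+C\mathcal R,\\
\frac d{dt}\int_\Omega|\nabla v|^2G&\le-2\|D^2v\|^2-2\langle f+h_2,A\rangle+\mathcal B+C\mathcal R,\\
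\frac d{dt}\int_\Omega v^2G&\le C\mathcal R.
\end{align*}
In the first line we used $\nabla v\cdot\nabla\ln G=A-\Delta v$. In $\frac d{dt}\int_\Omega FG$, the function paired with $f$ is therefore
\[
(2\chi-\Lambda)A+(1+\chi)\Theta+\big[2(1+\chi)H-\chi\Delta v\big].
\]
The matrix $2(1+\chi)\mathbf e\otimes\mathbf e-\chi I$ has Frobenius norm $\sqrt{(2+\chi)^2+(n-1)\chi^2}\le2+\sqrt n\chi$. So the norm of this function is at most
\[
\big[\Lambda-2\chi+3(1+\chi)+2+\sqrt n\chi\big]\overline Q=(2\Lambda+5)\overline Q.
\]
Also $|\langle h_2,A\rangle|\le C\mathcal R^{1/2}\overline Q$. It follows that
\[
\frac d{dt}\int_\Omega FG\le2k\gamma\|\nabla v\|^2-2kQ^2+(2\Lambda+5)Q\|f\|-(\mu-2)\|f\|^2+C\eps(Q^2+\|f\|^2)+C_\eps\mathcal R.
\]
The quadratic form in $(Q,\|f\|)$ is negative definite, because
\[
\frac{(2\Lambda+5)^2}{8k}=\Lambda+\frac{25}{4(\Lambda+5)}\le\Lambda+\frac54<\mu-2.
\]
For small $\eps$ and $\delta$, the right-hand side is thus at most $2k\gamma\|\nabla v\|^2-2k\delta Q^2-\delta\|f\|^2+C\mathcal R$. This implies the claim.
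\end{proof}

We now choose $G$ close to a backward Neumann heat kernel.

\begin{lemma}\label{Liii}
Under condition \textup{(iii)}, the estimate \eqref{mor} holds.
\end{lemma}

\begin{proof}
First take $G=\omega=1$ and $\gamma=0$ in Lemma \ref{mono}. Young's inequality and interpolation give $\int_\Omega F\le\eps\int_\Omega(|D^2v|^2+u^2v^2)+C_\eps\|v\|_{L^1}^2$. Hence $\int_\Omega F$ is bounded.

Let $d(x)=\operatorname{dist}(x,\partial\Omega)$. In a thin collar of $\partial\Omega$, the reflection $x^*=x-2d\nabla d$ is smooth and $\operatorname{dist}(x^*,\Omega)=d(x)$. Let $\zeta$ be a cutoff supported in this collar and equal to $1$ near $\partial\Omega$. For $x_0\in\overline\Omega$, $t_*>0$ and $\tau=t_*-t\in(0,1]$, put
\[
G=\tau^{-\frac n2}\Big(e^{-\frac{|x-x_0|^2}{4\tau}}+\zeta^2e^{-\frac{|x^*-x_0|^2}{4\tau}}\Big).
\]
Then $\partial_\nu G=0$. With $\varrho=|x^*-x_0|$ we have $d\le\varrho$ and $|x-x_0|\le3\varrho$. The differential of $x\mapsto x^*$ is an orthogonal matrix plus $O(d)$, so
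\[
D^2(\varrho^2)=2I+O(\varrho),\qquad|\nabla(\varrho^2)|^2=4\varrho^2+O(\varrho^3).
\]
Thus $G^*=\tau^{-n/2}e^{-\varrho^2/4\tau}$ satisfies
\[
|G^*_t+\Delta G^*|\le C\Big(\frac\varrho\tau+\frac{\varrho^3}{\tau^2}\Big)G^*,\qquad D^2\ln G^*\ge-\frac{1+C\varrho}{2\tau}I.
\]
The matrix $\zeta^2D^2\ln\zeta^2$ is bounded. Moreover, $G\,D^2\ln G=D^2G-\nabla G\otimes\nabla G/G$ is superadditive in $G$, by the Cauchy--Schwarz inequality. Therefore \eqref{wt} holds with
\[
\gamma=\frac1{2\tau},\qquad\omega=C\tau^{-\frac{n+1}2}e^{-\frac{|x-x_0|^2}{40\tau}}.
\]

Let $\mathcal E(t)=\sup_{x_0}\int_\Omega FG$. Summing over cubes of side $\sqrt\tau$ gives $\int_\Omega F\omega\le C\tau^{-1/2}\mathcal E$. By Lemma \ref{mono},
\[
\frac d{dt}\Big(\tau^{1-\delta}\int_\Omega FG\Big)\le C\tau^{-\frac12}\,\tau^{1-\delta}\mathcal E.
\]
At $t_1=(t_*-1)_+$ we have $\mathcal E(t_1)\le C$, since $\int_\Omega F$ and $F(\cdot,0)$ are bounded. We integrate from $t_1$, take the supremum over $x_0$ and apply Gronwall's lemma. This gives $\tau^{1-\delta}\mathcal E\le C$, and the choice $t_*=t+\rho^2$ proves \eqref{mor}.
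\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Lemmas \ref{Li}, \ref{Lii} and \ref{Liii} verify the hypothesis of Lemma \ref{crit} in the three cases. By Lemma \ref{local}, this excludes $T_{\max}<\infty$ and gives the uniform bound under \eqref{h2}.
\end{proof}

\section{Existence of self-similar profiles}\label{S3}

Put $\kappa=1/\chi$ and $\lambda=\mu/\chi$. For an integer $d\ge3$ let $h(y)=\frac y2-\frac{d-1}y$, and consider
\begin{align}
&P'=hP+\kappa P^2+U-m,&&P(0)=0,\label{eP}\\
&(\partial_y-h)(U'+PU)+\Big(\frac y2P-1-\lambda U\Big)U=0,&&U'(0)=0.\label{eU}
\end{align}

\begin{definition}
A profile in dimension $d$ is a solution $(U,P,m)\in C^2([0,\infty))\times C^1([0,\infty))\times\R$ of \eqref{eP}--\eqref{eU} such that $U>0$, $\alpha:=\kappa m\in(0,1)$, and
\[
U=O(y^{-2}),\qquad P=\frac{2m}y+O(y^{-3})\qquad\text{as }y\to\infty.
\]
\end{definition}

Given a profile, define for $z\in\R^d$ and $\tau=T-t>0$
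\[
\bar u=\frac\kappa\tau\,U\Big(\frac{|z|}{\sqrt\tau}\Big),\qquad\bar w=-\alpha\ln\tau-\kappa\int_0^{|z|/\sqrt\tau}P.
\]
These functions are smooth. They solve the principal part of the system for $(u,\ln v)$,
\begin{equation}\label{prin}
\bar u_t=\Delta\bar u-\chi\nabla\cdot(\bar u\nabla\bar w)-\mu\bar u^2,\qquad\bar w_t=\Delta\bar w+|\nabla\bar w|^2+\bar u,
\end{equation}
and satisfy
\begin{equation}\label{size}
\bar u+|\nabla\bar w|^2\le\frac C{\tau+|z|^2},\qquad\big|\bar w+\alpha\ln(\tau+|z|^2)\big|\le C.
\end{equation}

\subsection{Profiles in high dimensions}

Let $\varrho$ be the probability density on $(0,\infty)$ proportional to $y^{d-1}e^{-y^2/4}$. Then $\varrho'=-h\varrho$, $h'\ge\frac12$, and $h$ vanishes at $y_d=\sqrt{2(d-1)}$.

We first work on $[0,R]$ with $R\ge d$. Let $\mathcal C$ be the cone of nonnegative functions in $C^0([0,R])$. For $U\in\mathcal C$, let $\kappa m$ be the principal Neumann eigenvalue of $\Delta-\frac z2\cdot\nabla+\kappa U(|z|)$ on $B_R\subset\R^d$. Let $V>0$ be its radial eigenfunction and $P=-V'/(\kappa V)$. Then \eqref{eP} holds and $P(R)=0$. Since the eigenvalue is simple, $(m,P)\in\R\times C^0$ depends continuously on $U$.

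\begin{lemma}\label{ric}
Let $U\in\mathcal C$ and $M=\max U>0$. Then $0<m\le M$, and:
\begin{itemize}
\item[(a)] $\varrho P+m\int_0^y\varrho=\int_0^y(U+\kappa P^2)\varrho\in[0,m]$, and $P\le m/h$ for $y>y_d$;
\item[(b)] $\kappa P_+^2\le9M$;
\item[(c)] $\kappa P^2+\frac y2P\le m$ wherever $P\le0$;
\item[(d)] if $U\le M_1$ on $[y_1,R]$ and $h(y_1)>2\sqrt{\kappa M_1}>0$, then $P\ge-2M_1/h(y_1)$ on $[y_1,R]$.
\end{itemize}
\end{lemma}

\begin{proof}
The bounds on $m$ follow from the Rayleigh quotient.

(a) Integrate $(\varrho P)'=(U+\kappa P^2-m)\varrho$ and use $P(R)=0$. For $y>y_d$, also use $\int_y^\infty\varrho\le\varrho(y)/h(y)$.

(b) Let $a=\sqrt{M/\kappa}$. On the initial interval where $h<-2\kappa a$, the equality $P=a$ forces $P'<0$, so $P\le a$ there. Afterwards $P=3a$ forces $P'\ge-6M+9M-M>0$. As $P(R)=0$, the level $3a$ is never reached.

(c) Fix $y_0$, and let $-a$ be the negative root of $\kappa p^2+h_+(y_0)p=m$. At points $y\le y_0$ with $P<-a$ we have $P'>0$. Since $P(0)=0$, this gives $P(y_0)\ge-a$. Now use $h_+(y_0)\le y_0/2$.

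(d) At points of $[y_1,R]$ where $P=-2M_1/h(y_1)$ we have $P'<0$. As $P(R)=0$, this level is never reached.
\end{proof}

Fix $\theta\in C_c^\infty((1,2))$ with $0\le\theta\le1$ and $\theta\not\equiv0$. For $\sigma\ge0$ we consider
\begin{equation}\label{trunc}
(\partial_y-h)(U'+PU)+\Big(\frac y2P-1-\lambda U\Big)U=-\sigma\theta,\qquad U'(0)=U(R)=0,
\end{equation}
where $U\in\mathcal C$ and $(m,P)$ is determined by $U$. By \eqref{eP} and Lemma \ref{ric}(c), the equation can be written as
\begin{equation}\label{pot}
\begin{gathered}
U''+(P-h)U'+\mathsf cU=-\sigma\theta,\\
\mathsf c=\kappa P^2+\frac y2P-m-1-(\lambda-1)U\le\kappa P_+^2+\Big(\frac y2P-m\Big)_+-1-(\lambda-1)U.
\end{gathered}
\end{equation}
The next lemma is the source of the order $\sqrt d$.

\begin{lemma}\label{gap}
There are absolute constants $\eps\in(0,\frac14]$ and $c_2\in(0,1)$ with the following property. If $11\le\lambda\le c_2\sqrt d$ and $0<\kappa\le c_2\sqrt d$, then for no $R\ge d$ and $\sigma\ge0$ does \eqref{trunc} have a solution with $m=m_0:=2\eps/y_d$.
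\end{lemma}

\begin{proof}
The number $\eps$ is fixed in Step 3. If no $c_2$ works, there is a sequence of solutions with $m=m_0$, $d\to\infty$ and $(\lambda+\kappa)/\sqrt d\to0$. They are positive on $[0,R)$ by the maximum principle. We pass to subsequences freely.

\emph{Step 1: the limit problem.} Set $\hat U(x)=\frac{y_d}2U(y_d+x)$ and $\hat P(x)=\frac{y_d}2P(y_d+x)$. Let $\gamma$ and $\Phi$ be the standard Gaussian density and distribution function. Locally uniformly, $h(y_d+x)\to x$ and $\varrho(y_d+x)\to\gamma(x)$. The latter convergence also holds in $L^1$.

By Lemma \ref{ric}(a), $\hat U$ is bounded in $L^1_{loc}$ and $\hat P$ is bounded in $L^\infty_{loc}$. By the same statement and Helly's theorem,
\[
\hat P\to\mathsf P=\frac{F-\eps\Phi}\gamma\quad\text{pointwise, with }F:\R\to[0,\eps]\text{ nondecreasing}.
\]
Regard \eqref{trunc} as a linear first-order system for $(\hat U,\hat U'+P\hat U)$. Its coefficients converge in $L^1_{loc}$, since $P\to0$, $\lambda U\to0$ and $\frac y2P\to\mathsf P$. We normalize this pair to have length one at $x=0$. The normalized $\hat U$ then converges locally uniformly to a nontrivial nonnegative solution $Z$ of
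\[
Z''-xZ'+(\mathsf P-1)Z=0.
\]
Thus $Z>0$. The $L^1_{loc}$-bound shows that the normalizing factors are bounded. Hence $\hat U\to\mathsf U$ locally uniformly, where $\mathsf U$ is a nonnegative multiple of $Z$, and
\begin{equation}\label{lim}
F'=\gamma\mathsf U,\qquad\mathsf P'=x\mathsf P+\mathsf U-\eps,\qquad(\mathsf U'-x\mathsf U)'=-\mathsf P\mathsf U.
\end{equation}

For $y\ge y_d+1$ we have $h\ge\frac12(y-y_d)$, so $P\le2m$ and $\frac y2P\le m(y_d+1)\le3\eps$. Hence eventually $\mathsf c<0$ there. Since $U(R)=0$, the maximum principle shows that $U$ is nonincreasing on $[y_d+1,R]$. Lemma \ref{ric}(d) then applies with $y_1=y_d+1$ and $M_1=C/y_d$. We conclude that
\begin{equation}\label{right}
Z\text{ is nonincreasing and }\mathsf P\text{ is bounded below on }[1,\infty).
\end{equation}

\emph{Step 2: a universal bound as $x\to-\infty$.} In this step all constants are absolute. The positive function $\zeta=Ze^{-x^2/4}$ solves
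\begin{equation}\label{sturm}
\zeta''+\Big(\mathsf P-\frac12-\frac{x^2}4\Big)\zeta=0.
\end{equation}
For $L\ge2$, the monotonicity of $F$ gives
\begin{equation}\label{short}
\mathsf P\ge\frac{F(-L)}{e\,\gamma(-L)}-1\qquad\text{on }[-L,-L+L^{-1}].
\end{equation}
Since $\zeta$ has no zero in this interval, Sturm comparison gives $F(-L)\le CL^2\gamma(-L)$. Thus
\begin{equation}\label{crude}
F/\gamma+|\mathsf P|\le Cx^2\qquad\text{for }x\le-2.
\end{equation}
To improve this, we eliminate $\mathsf U$ from \eqref{lim}:
\[
-x\mathsf P^2=\eps(1-\mathsf P)-\Big[(\partial_x-x)^2\mathsf P+\frac12\mathsf P^2\Big]'.
\]
Let $L\ge6$. Let $\psi$ be a cutoff at scale $L$, supported in $[-3L,-\frac L3]$ and equal to $1$ on $[-2L,-\frac L2]$. For $\phi=\psi^6$ we have $|(\partial_x+x)^2\phi'|\le CL\psi^3$, and \eqref{crude} gives $\mathsf P^2|\phi'|\le CL|\mathsf P|\psi^3$. Testing by $\phi$ yields
\[
L\int\mathsf P^2\psi^6\le CL+CL\int|\mathsf P|\psi^3,\qquad\text{and hence}\qquad\int\mathsf P^2\psi^6\le CL.
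\]
Together with \eqref{short}, this gives $\mathsf P(-L)\le F(-L)/\gamma(-L)\le CL$.

\emph{Step 3: conclusion.} By Step 2 there is an absolute $L_0$ such that $\mathsf P<x^2/4$ for $x\le-L_0$. Fix $\eps\le\frac14$ so that $\eps(1-\Phi)/\gamma<\frac12$ on $[-L_0,\infty)$. Then $\mathsf P<\frac12+\frac{x^2}4$ on $\R$, so $\zeta$ is convex by \eqref{sturm}. By \eqref{right}, $\zeta(+\infty)=0$. Hence $\zeta$ is nonincreasing, and $Z\ge Z(0)e^{x^2/4}$ for $x\le0$.

If $\mathsf U\not\equiv0$, this contradicts $F'=\gamma\mathsf U$ and \eqref{crude}. If $\mathsf U\equiv0$, then $F\equiv0$ by \eqref{crude}. In that case $\mathsf P=-\eps\Phi/\gamma\to-\infty$ as $x\to+\infty$, contradicting \eqref{right}.
\end{proof}

\begin{lemma}\label{high}
If $11\le\lambda\le c_2\sqrt d$ and $0<\kappa\le c_2\sqrt d$, then there is a profile in dimension $d$.
\end{lemma}

\begin{proof}
Constants may now depend on $d,\kappa,\lambda$, but not on $R$ or $\sigma$.

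\emph{Step 1: bounds.} Let $U\not\equiv0$ solve \eqref{trunc} with $m\le m_0$, and let $M=\max U$. By Lemma \ref{ric}(a), $\int U\varrho\le m_0$ and $|P|\le C$ on $[1,2]$. Testing \eqref{trunc} by $\theta\varrho$ therefore gives $\sigma\le C(1+M)$. By Lemma \ref{ric}(a) and (b), $\frac y2P\le C(\sqrt M+m)$. We evaluate \eqref{pot} at a maximum point of $U$ in $B_R$. Using $\lambda\ge11$ and Lemma \ref{ric}(b), we obtain
\[
1+M\le C(\sqrt M+m)+\sigma/M.
\]
Hence $M,\sigma\le C_*$ for some $C_*$. If $\sigma=0$, then also $M\ge c$, because $m\le M$.

\emph{Step 2: a solution on $[0,R]$.} For $U\in\mathcal C$, let $\mathcal T(U,\sigma)=\tilde U$ solve
\[
-(\partial_y-h)(\tilde U'+P\tilde U)+\Big(1+\lambda U+\frac y2P_-\Big)\tilde U=\frac y2P_+U+\sigma\theta,\qquad\tilde U'(0)=\tilde U(R)=0,
\]
where $P=P_+-P_-$. For the unknown $\tilde U\exp(\int_0^yP)$, this is a coercive Dirichlet problem in divergence form on $B_R$. By Lemma \ref{ric}(a) and (b), $P$ is bounded on bounded subsets of $\mathcal C$ and tends to zero with $U$. Thus $\mathcal T$ is completely continuous with values in $\mathcal C$, and $\mathcal T(U,0)=o(\|U\|)$. Its fixed points solve \eqref{trunc}.

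We use the fixed point index in $\mathcal C$ \cite{Ama} on the relatively open set
\[
\mathcal O=\{U\in\mathcal C:\ m<m_0,\ \max U<C_*+1\}.
\]
By Lemma \ref{gap} and Step 1, there are no fixed points on $\partial\mathcal O$ for any $\sigma\ge0$, and none in $\mathcal O$ for large $\sigma$. So $\mathcal T(\cdot,0)$ has index $0$ on $\mathcal O$. It has index $1$ on small balls around $0$. Hence \eqref{trunc} with $\sigma=0$ has a nontrivial solution in $\mathcal O$.

\emph{Step 3: the limit $R\to\infty$.} By Lemma \ref{ric}(a) and (d), there is $y_1$, independent of $R$, such that $|P|\le C/y$ and $\mathsf c\le-1+Cy^{-2}<0$ for $y\ge y_1$. After enlarging $y_1$, the function $W=y^{-2}-y^{-3}$ satisfies
\[
W''+(P-h)W'+\mathsf cW\le-\tfrac12y^{-3}+Cy^{-4}<0\qquad\text{for }y\ge y_1.
\]
Comparison gives $U\le Cy^{-2}$. Since $c\le M\le C_*$, a subsequence converges locally to a nontrivial, hence positive, solution of \eqref{eP}--\eqref{eU}. It satisfies $m\ge\int U\varrho>0$ and $\kappa m\le\kappa m_0<1$. Finally,
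\[
P=\frac1\varrho\int_y^\infty(m-U-\kappa P^2)\varrho=\frac{2m}y+O(y^{-3}).\qedhere
\]
\end{proof}

\subsection{Profiles in three dimensions}

Let $d=3$, and allow $\kappa=\lambda=0$ in \eqref{eP}--\eqref{eU}. With $p=yP$, $q=y^2U$, $s=y^2$ and $\D=y\partial_y$, these equations become
\begin{equation}\label{pq}
\D p+p-q-\kappa p^2=\frac s2(p-2m),\qquad(\D-1)(\D q+pq-2q)=\frac s2\D q+\lambda q^2.
\end{equation}
Applying $\D-2$ to the first equation eliminates $m$, which is then recovered as a constant of integration. Put $X=(p-2,q-2)$ and $\xi=(X,\D X)$. We obtain
\begin{equation}\label{xi}
\D\xi=\Big(A+\frac s2E\Big)\xi+\big(0,N(\xi,\kappa,\lambda)\big),\qquad
A=\begin{pmatrix}0&0&1&0\\0&0&0&1\\2&-2&1&1\\2&0&-2&1\end{pmatrix},
\end{equation}
where $E=\operatorname{diag}(0,0,1,1)$ and $N=O(|\xi|^2+|\kappa|+|\lambda|)$ is a polynomial with values in $\R^2$.

The eigenvalues of $A$ are $1$, $2$ and $-\frac12\pm i\omega$, where $\omega=\sqrt7/2$. No two of them differ by an even integer. So the linear system
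\begin{equation}\label{lin}
\D\xi=\Big(A+\frac s2E\Big)\xi
\end{equation}
has a Frobenius basis $\xi_1,\xi_2,\xi_\omega,\overline{\xi_\omega}$. Each element is $y^k$ times an entire function of $s$, where $k$ is the corresponding eigenvalue. Let $\mathcal S$ be the real span of $\xi_2$, $\operatorname{Re}\xi_\omega$ and $\operatorname{Im}\xi_\omega$.

\begin{lemma}\label{outer}
There are $y_1\ge2$ and a $C^1$ map $\mathcal K$ into $\R^2$, defined near $0\in\R^4$ and vanishing at $0$, with the following properties.
\begin{itemize}
\item[(a)] If $\D X(y_1)=\mathcal K(X(y_1),\kappa,\lambda)$, then the solution of \eqref{xi} exists on $[y_1,\infty)$ and $|\xi|\le1$ there.
\item[(b)] Let $\ell(\xi)=\D X(y_1)-\partial_X\mathcal K(0)X(y_1)$. Then $\ell(\xi_2)\ne0$ and $\ell(\mathcal S)=\R^2$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Write \eqref{xi} as $\D X=Y$, $\D Y=\frac s2Y+\tilde N(X,Y,\kappa,\lambda)$, and consider
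\[
X(y)=X(y_1)+\int_{y_1}^yY\,\frac{dt}t,\qquad Y(y)=-\int_y^\infty e^{(y^2-t^2)/4}\tilde N\,\frac{dt}t.
\]
Note that $\int_y^\infty e^{(y^2-t^2)/4}\frac{dt}t\le2y^{-2}$. On the unit ball of the norm $\sup|X|+\sup y|Y|$, the right-hand side therefore has Lipschitz constant $O(1/y_1)$. For large $y_1$, the contraction principle with parameters gives (a), with $\mathcal K=Y(y_1)$.

(b) Let $\mathcal G$ be the two-dimensional space of real solutions of \eqref{lin} with $\ell=0$. Its elements solve the linearized integral equations, so they are bounded at infinity. Restarting these equations at any $y\ge y_1$ gives $y|Y(y)|\le2|X(y)|$. In particular, $\mathcal G$ is at each such $y$ a graph over $X$, with $|Y|\le|X|$. As $\dim\mathcal S=3$, it suffices to show that $\xi_2\notin\mathcal G$ and $\mathcal G\not\subset\mathcal S$.

We use the following observation. Let $f\not\equiv0$ be an entire solution of $2sf_s=(A'+\frac s2E')f$, where $E'$ is an orthogonal projection. Suppose that $f$ grows at most polynomially for $s>0$. Integration along rays gives
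\[
|f(s)|\le C(1+|s|)^Ce^{(\operatorname{Re}s)_+/4}.
\]
By the Phragm\'en--Lindel\"of principle in the first and fourth quadrants, $f$ is a polynomial, say of degree $j$. Its leading coefficient satisfies $E'f_j=0$ and $(I-E')A'f_j=2jf_j$. So $2j$ is an eigenvalue of the compression of $A'$ to $\ker E'$.

If $\xi_2\in\mathcal G$, apply this with $(A',E')=(A,E)$. The compression is zero, so $\xi_2$ is constant. This is impossible, since $\xi_2$ vanishes at $s=0$.

Suppose now that $\mathcal G\subset\mathcal S$. Let $\eta$ be the element dual to $\xi_1$ in the dual of the Frobenius basis. Then $f=ye^{s/4}\eta$ is entire in $s$ and solves the above system with $A'=I-A^T$ and $E'=I-E$. Write $f=(f^1,f^2)\in\mathbb C^2\times\mathbb C^2$. Since $f$ annihilates $\mathcal G$, we have $|f^1|\le C|f^2|$ for $y\ge y_1$. Hence $|\D f^2|\le C|f^2|$, and $f$ grows at most polynomially. But the compression of $A'$ to $\ker E'$ has eigenvalues $\pm i\sqrt2$, a contradiction.
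\end{proof}

In integrated form, \eqref{eP}--\eqref{eU} has a unique local solution for given $U(0)$ and $m$. It depends continuously on these values and on $\kappa,\lambda$. We parametrize them by
\[
U(0)=\delta^{-2},\qquad m=1+\delta^{1/2}\hat m.
\]

\begin{lemma}\label{inner}
Let $\kappa=\lambda=0$. The solutions $\xi_2$ and $\xi_\omega$ can be normalized so that the following holds, uniformly for bounded $\hat m$. For small $\delta$ the solution exists on $[0,y_1]$ with $U>0$, and
\[
\delta^{-1/2}\xi(y_1)=\hat m\,\xi_2(y_1)+\operatorname{Re}\big(\delta^{-i\omega}\xi_\omega(y_1)\big)+o(1)\qquad\text{as }\delta\to0.
\]
\end{lemma}

\begin{proof}
Integrating the second equation of \eqref{pq} from $0$, we obtain
\begin{equation}\label{first}
\D p=q-p+\frac s2(p-2m),\qquad\D q=q(2-p)+\frac s2\Big(q-\frac1y\int_0^yq\Big).
\end{equation}
In the variable $\rho=y/\delta$, the solution converges locally uniformly to the solution of Emden's system $\D p=q-p$, $\D q=q(2-p)$ which is regular at $0$ with $q\sim\rho^2$. Along it $q>0$ and
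\[
\D\big[\tfrac12(p-2)^2+q-2\ln q\big]=-(p-2)^2.
\]
So it tends to $(2,2)$. The linearization $A_0$ at this point has eigenvalues $-\frac12\pm i\omega$.

Let $X^*$ be the corresponding $X$, and $Y^*=\rho^{-A_0}X^*$. Then $|\D Y^*|\le C|X^*||Y^*|$, and $X^*$ decays like a power of $\rho$. Hence $Y^*$ is bounded and has a limit $X_0\ne0$. Normalize $\xi_\omega$ so that the leading coefficient of its $X$-component has real part $X_0$.

Now let $Y=(y/\delta)^{-A_0}X$. As long as $y\le1$ and $|Y|\le2\sup|Y^*|$ on $(0,y]$, \eqref{first} gives $|\D Y|\le C((\delta/y)^{1/2}+y^2)$. By continuation there is $y_0>0$ such that, for all large $K$ and then all small $\delta$,
\[
|Y(y)-Y(K\delta)|\le C(K^{-1/2}+y^2)\qquad\text{for }K\delta\le y\le y_0.
\]
Gronwall's lemma extends the bound $X=O(\delta^{1/2})$ from $y_0$ to $y_1$. In particular $q>0$ on $(0,y_1]$.

Take any sequence $\delta\to0$ along which $\hat m$ converges and $\delta^{-i\omega}\to a$. A subsequence of $\delta^{-1/2}\xi$ converges locally on $(0,y_1]$ to a solution $\tilde\xi$ of \eqref{lin}. Letting $K\to\infty$ above shows that the $X$-component of $\tilde\xi-\operatorname{Re}(a\xi_\omega)$ is $O(y^{3/2})$ as $y\to0$. This difference is therefore a multiple of $\xi_2$.

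To identify the multiple, write $X=(X^1,X^2)$. For any solution of \eqref{lin}, the quantity $s^{-1}(\frac s2X^1+X^2-X^1-\D X^1)$ is constant. For $\tilde\xi$ it equals $\lim\hat m$, by \eqref{first}. For $\xi_\omega$ it vanishes, because the exponent is not real. For $\xi_2$ it is nonzero, because the leading $X$-coefficient is a multiple of $(1,-1)$. Normalizing it to $1$ for $\xi_2$ completes the proof.
\end{proof}

\begin{lemma}\label{three}
There is an absolute $c_3>0$ such that a profile in dimension $3$ exists whenever $0<\kappa,\lambda\le c_3$.
\end{lemma}

\begin{proof}
For the solution issuing from $y=0$, put $\Psi=\delta^{-1/2}\big[\D X(y_1)-\mathcal K(X(y_1),\kappa,\lambda)\big]$. By Lemmas \ref{outer}(b) and \ref{inner}, there are linear coordinates on $\R^2$ in which, for $\kappa=\lambda=0$,
\[
\Psi=\Big(\hat m+\operatorname{Re}(a_1\delta^{-i\omega}),\ \operatorname{Re}(a_2\delta^{-i\omega})\Big)+o(1),\qquad a_2\ne0.
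\]
Choose small $\delta_1$ and $\delta_2=e^{\pi/\omega}\delta_1$ with $a_2\delta_1^{-i\omega}$ real. Consider the rectangle $|\hat m|\le|a_1|+1$, $\delta_1\le\delta\le\delta_2$. Each component of $\Psi$ has strictly opposite signs on the corresponding pair of opposite sides. These signs, and the positivity of $U$ on $[0,y_1]$, persist for small $\kappa$ and $\lambda$. The Poincar\'e--Miranda theorem then gives a zero of $\Psi$.

By Lemma \ref{outer}(a), the corresponding solution is global, with $|\xi|\le1$ for $y\ge y_1$. Thus $1\le q\le3$ there, and \eqref{pq} gives $p=2m+O(y^{-2})$. As $m$ is close to $1$, we have $0<\kappa m<1$.
\end{proof}

\section{Finite-time blow-up and the optimal order of damping}\label{S4}

Fix a profile in dimension $d$, and a number $\beta$ with $0<2\beta<\min\{\frac12,1-\alpha\}$. We show that \eqref{P} has a solution which stays close to $(\bar u,e^{\bar w})$.

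\subsection{The linearized flow}

On $\R^d$, consider the linearization of \eqref{prin} with forcing:
\begin{equation}\label{linP}
\begin{aligned}
f_t&=\Delta f-\chi\nabla\cdot(f\nabla\bar w+\bar u\nabla g)-2\mu\bar uf+\nabla\cdot R_1+R_0,\\
g_t&=\Delta g+2\nabla\bar w\cdot\nabla g+f+R_2.
\end{aligned}
\end{equation}
Put $s=\ln(T/\tau)$ and $\Phi(s)=(\tau f,\sqrt\tau\,\nabla g)(\sqrt\tau\,\cdot,t)$. Let $\mathcal X$ be the closure of
\[
\mathcal X_0=\{(\phi,\nabla\psi):\phi,\psi\in C_c^\infty(\R^d)\}
\]
in the norm $\|\phi\|_{L^\infty}+\|\nabla\psi\|_{L^\infty}$.

In Duhamel's formula for $(f,\nabla g)$, at most one derivative falls on the heat kernel. So \eqref{linP} is well posed in $\mathcal X$. By self-similarity, the unforced evolution of $\Phi$ is a semigroup $S(\sigma)$, which is independent of $T$ and bounded for $\sigma\le1$. The singular Gronwall lemma gives, for $\sigma\in[0,1]$,
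\begin{equation}\label{duh}
\|\Phi(s+\sigma)-S(\sigma)\Phi(s)\|\le C\sup_{[s,s+\sigma]}\big(\tau^2\|R_0\|_{L^\infty}+\tau^{\frac32}\|R_1\|_{L^\infty}+\tau\|R_2\|_{L^\infty}\big).
\end{equation}

\begin{lemma}\label{split}
Let $S=S(1)$. There are $\gamma\in(\beta,2\beta)$ and a finite-rank projection $\Pi$ commuting with $S$ such that $S$ is invertible on $\Pi\mathcal X$ and
\[
\|S^j(I-\Pi)\|\le Ce^{-\gamma j},\qquad\|S^{-j}\Pi\|\le Ce^{\gamma j},\qquad j\ge0.
\]
\end{lemma}

\begin{proof}
If $\bar u$ and $\nabla\bar w$ are replaced by $0$, the flow is $(f,\nabla g)\mapsto(e^{t\Delta}f,e^{t\Delta}\nabla g+t\nabla e^{t\Delta}f)$. The associated semigroup satisfies $\|S_0(\sigma)\|\le Ce^{-\sigma/2}$.

Write $S-S_0(1)$ as a Duhamel integral. The part over a final time interval of length $\eps$ has norm $O(\sqrt\eps)$. The remaining part maps the unit ball to an equicontinuous family which vanishes uniformly at infinity, by \eqref{size}. Thus $S-S_0(1)$ is compact, and the essential spectral radius of $S$ is at most $e^{-1/2}$. Choose $\gamma\in(\beta,2\beta)$ such that the circle of radius $e^{-\gamma}$ misses the spectrum. Let $\Pi$ be the Riesz projection for its exterior.
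\end{proof}

\subsection{Construction of blow-up solutions}

We treat two geometries at once.
\begin{itemize}
\item If $d=n$, let $z=x-x_0$ for some $x_0\in\Omega$.
\item If $d=3<n$, $\Omega=B_L(0)$ and $h_1,h_2$ are radial, write $x=(x',x'')\in\R^2\times\R^{n-2}$ and let $z=(x',|x''|-\frac L2)$. By uniqueness, data depending only on $z$ give solutions depending only on $(z,t)$.
\end{itemize}
Fix $\rho>0$ such that $\{|z|\le4\rho\}$ lies in $\Omega$ and, in the second case, avoids $\{x''=0\}$. On this set the divergence in $x$ is $\nabla_z\cdot+\,\mathbf a\,\cdot$ for a smooth vector field $\mathbf a(z)$. For $j=1,2,3$, let $\zeta_j(z)$ be a cutoff equal to $1$ for $|z|\le j\rho$ and to $0$ for $|z|\ge(j+1)\rho$.

Since $\mathcal X_0$ is dense, there is a linear map $J:\Pi\mathcal X\to\mathcal X_0$ with $\Pi J=I$. For $\xi\in\Pi\mathcal X$ with $\|\xi\|\le T^\beta$, write $J\xi=(\phi,\nabla\psi)$ and set
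\[
u_0=\zeta_3\bar u(\cdot,0)+1-\zeta_3+T^{-1}\phi(z/\sqrt T),\qquad\ln v_0=\zeta_3\bar w(\cdot,0)+\psi(z/\sqrt T).
\]
The supports of $\phi$ and $\psi$ lie in a fixed ball, and $U>0$. So for small $T$ these data are smooth and positive. Let $(u,v)$ be the solution of \eqref{P} and $w=\ln v$. Define $\Phi$ from
\[
f=\zeta_2(u-\bar u),\qquad g=\zeta_2(w-\bar w),
\]
so that $\Phi(0)=J\xi$. Finally, put
\[
N(s)=\tau^{1-\beta}\|u-\zeta_2\bar u\|_{L^\infty(\Omega)}+\tau^{\frac12-\beta}\|\nabla(w-\zeta_2\bar w)\|_{L^\infty(\Omega)}.
\]

\begin{lemma}\label{boot}
Suppose that the solution exists and $N\le1$ on $[0,s_1]$. Then, for $0\le\sigma\le1$ and $0\le s\le s_1-\sigma$,
\[
\|\Phi(s+\sigma)-S(\sigma)\Phi(s)\|\le C\tau^{2\beta},\qquad N(s)\le\tau^{-\beta}\|\Phi(s)\|+C\tau^\beta.
\]
Here $\tau=Te^{-s}$, and $C$ is independent of $T$, $\xi$ and $s_1$.
\end{lemma}

\begin{proof}
By \eqref{size} we have $u=O(\tau^{-1})$, $\nabla w=O(\tau^{-1/2})$ and $v\ge e^{-T}\min v_0\ge c$. The function $w-\zeta_2\bar w$ satisfies the Neumann condition, is initially bounded, and obeys $(\partial_t-\Delta)(w-\zeta_2\bar w)=O(\tau^{\beta-1})$. So it stays bounded. Hence $v=O(\tau^{-\alpha})$ and
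\[
uv=O(\tau^{-1-\alpha})=O(\tau^{2\beta-2}).
\]

The pair $(f,g)$ solves \eqref{linP} with
\begin{equation}\label{force}
R_0=O(\tau^{2\beta-2}),\qquad R_1=O(\tau^{2\beta-\frac32}),\qquad R_2=O(\tau^{2\beta-1}).
\end{equation}
Indeed, $uv$ and the terms quadratic in $(u-\bar u,\nabla(w-\bar w))$ have these sizes. The remaining terms come from derivatives of $\zeta_2$, from $\mathbf a$, from $ru+h_1$ and from $h_2/v-1$. We write first derivatives of $u$ and $u-\bar u$ in them in divergence form. They then contribute $O(\tau^{-3/2})$, $O(\tau^{-1})$ and $O(\tau^{-1/2})$ to $R_0$, $R_1$ and $R_2$. Since $2\beta<\frac12$, this proves \eqref{force}, and \eqref{duh} gives the first estimate.

For $|z|\ge\rho$ we have $u=O(\tau^{\beta-1})$, $\nabla w=O(\tau^{\beta-1/2})$ and $w=O(1)$. Thus $(1-\zeta_1)u$ solves a Neumann heat equation in $\Omega$ with bounded initial value. Its forcing is $\nabla\cdot R_1+R_0$, with sizes as in \eqref{force} and $R_1\cdot\nu=0$. By \eqref{ker}, $(1-\zeta_1)u=O(\tau^{2\beta-1})$.

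It follows that $(\partial_t-\Delta)((1-\zeta_2)w)=O(\tau^{2\beta-1})$. Using \eqref{ker} again,
\[
|\nabla((1-\zeta_2)w)|\le C+C\int_\tau^T(\tau'-\tau)^{-\frac12}(\tau')^{2\beta-1}d\tau'\le C\tau^{2\beta-\frac12}.
\]
The second estimate follows, since $u-\zeta_2\bar u=f+(1-\zeta_2)u$ and $w-\zeta_2\bar w=g+(1-\zeta_2)w$.
\end{proof}

\begin{lemma}\label{blow}
For every small $T$ there is $\xi$ such that the solution exists on $[0,T)$ and $N\le\frac12$ for all $s\ge0$. In particular, $(T-t)\|u(\cdot,t)\|_{L^\infty}\to\kappa\max U$ as $t\nearrow T$.
\end{lemma}

\begin{proof}
Let $\vartheta:[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. For integers $j\ge0$ put
\[
F_j(\xi)=\vartheta\Big(\max_{[0,j+1]}N\Big)\big(\Phi(j+1)-S\Phi(j)\big),
\]
with $F_j=0$ if the solution does not reach $s=j+1$. In the latter case $N$ exceeds $1$ at an earlier time, by Lemma \ref{local}. Continuous dependence on the data therefore shows that each $F_j$ is continuous. By Lemma \ref{boot}, $\|F_j\|\le CT^{2\beta}e^{-2\beta j}$.

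Since $\gamma<2\beta$, the map
\[
\xi\mapsto-\sum_{j\ge0}S^{-j-1}\Pi F_j(\xi)
\]
is continuous and bounded by $CT^{2\beta}$. For small $T$ it maps the ball $\|\xi\|\le T^\beta$ into itself. Brouwer's theorem gives a fixed point $\xi$, with $\|\xi\|\le CT^{2\beta}$. In particular $N(0)\le CT^\beta<\frac12$.

Suppose that $N$ first reaches $\frac12$ at some $s_1\in[k,k+1)$, where $k$ is an integer. Then $\Phi(j+1)=S\Phi(j)+F_j$ for $j<k$. The fixed point equation gives
\[
\Phi(k)=S^k(I-\Pi)J\xi+\sum_{j<k}S^{k-1-j}(I-\Pi)F_j-\sum_{j\ge k}S^{k-1-j}\Pi F_j.
\]
By Lemma \ref{split}, $\|\Phi(k)\|\le CT^{2\beta}e^{-\gamma k}$. As $\gamma>\beta$, Lemma \ref{boot} yields $N(s_1)\le CT^\beta$. This is a contradiction for small $T$. So $N<\frac12$ as long as the solution exists, and by Lemma \ref{local} it exists on $[0,T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $c_1=\min\{c_2,c_3\}$. In case (a), Lemma \ref{high} provides a profile with $d=n$. In case (b), Lemma \ref{three} provides one with $d=3$. Lemma \ref{blow} applies in both cases.
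\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Put $a=\sqrt n\,\chi$. We first apply Theorem \ref{T2}. If $a\le1$, then $\mu_*=0$ by (i). If $1<a\le15$, then $\mu_*\le a^2/8\le2a-1$ by (ii). If $a>15$, then $\mu_*\le\frac85a+\frac{13}4\le2a-1$ by (iii), since $n\ge3$. This proves the upper bound.

For the lower bound let $c_0=c_1^2/11$. We may assume that $c_0a>1$. If $c_1\sqrt n\ge11$, Theorem \ref{T3}(a) gives blow-up for $\mu=c_1a\ge c_0a$. Otherwise $c_0\sqrt n<c_1$, so $c_1\chi>c_0a>1$, and Theorem \ref{T3}(b) gives blow-up for $\mu=c_1\chi$. In both cases $\mu_*\ge c_0a$.
\end{proof}

\begin{remark}\label{explicit}
For $d=3$ and $(\chi,\mu)=(\frac{41}7,\frac{20}{63})$, direct substitution shows that
\[
\bar u=\frac{189}{400}\,\frac{|z|^2+\frac{15}4\tau}{(|z|^2+\frac34\tau)^2},\qquad\bar w=-\frac7{20}\ln\Big(|z|^2+\frac34\tau\Big)
\]
solve \eqref{prin}. They correspond to a profile with $\alpha=\frac7{20}$. By Lemma \ref{blow}, $\mu_*(\frac{41}7,n)\ge\frac{20}{63}$ for all $n\ge3$.
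\end{remark}

\end{document}
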